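\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ar}{\mathrm{AR}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}

\title{Rigid Hirzebruch genera and the duplication formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hirzebruch genus is rigid if its equivariant extension is constant for every action of a compact connected Lie group. Musin proved that the rigid genera of stably complex manifolds are exactly the generalized Todd genera, and that it suffices to test the linear circle actions on $\CP^1$ and $\CP^2$.

We give a short proof that uses one action on each of these spaces. The two actions give the duplication formula for the hyperbolic cotangent, and a comparison of lowest terms shows that this formula has no other solution.
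\end{abstract}

\section{Introduction}

Let $R$ be one of the fields $\mathbb Q$, $\mathbb R$, $\C$, and let $U_*$ denote the complex bordism ring. A {\it genus} is a homomorphism of $R$-algebras $h:U_*\otimes R\to R$. Genera correspond bijectively to their characteristic series $H(t)=1+r_1t+r_2t^2+\ldots\in R[[t]]$ (see \cite{Hir}). If a compact connected Lie group $G$ acts on a closed stably complex manifold $X$, then $h(X)$ is the constant term of the equivariant genus $h^G(X)$. The genus is {\it rigid} if $h^G(X)=h(X)$ for all such actions.

Atiyah and Hirzebruch \cite{AH} established the rigidity of the $T_y$-genus, and Krichever \cite{Kr} that of its two-parameter form, the generalized Todd genus. For the stably complex case see \cite{BPR}. The converse is due to Musin. His main theorem \cite[Theorem 4.1]{Mus} says that $H$ is a generalized Todd series if and only if $H\in\ar^2$, that is, if and only if $h$ is rigid for all linear circle actions on $\CP^1$ and $\CP^2$ with isolated fixed points. He passes from integer weights to arbitrary ones, lets two weights collide to obtain a Riccati equation, and integrates it in two cases according to its discriminant.

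Buchstaber, Panov, and Ray \cite[Example 6.18 and Proposition 6.20]{BPR} gave another proof of the classification of rigid genera (see also \cite[Sec.~9.4]{BP}). They solve a functional equation in two variables. It comes from a $2$-torus acting on $\CP^2$ with a nonstandard stably complex structure, so their hypothesis is different from $H\in\ar^2$. The functional equations of the standard projective spaces are studied in \cite[Sec.~4.6]{HBJ}, and Buchstaber and Netay \cite{BN} solved the one for $\CP^2$ by means of differential equations. Buchstaber and Bunkova \cite{BB,Bun} showed that a formal solution of the equation for $\CP^n$, $n\ge2$, is determined by its first few coefficients, and used this to classify solutions.

We too identify a series by a uniqueness argument. Our observation is that the weights need not vary at all. The weights $(0,1)$ on $\CP^1$ say that $g(t)=H(t)/t-r_1$ is odd. The weights $(0,1,2)$ on $\CP^2$ then say that
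$$
2g(t)g(2t)-g(t)^2=\mathrm{const}.
$$
This is the duplication formula for $a\coth(at)$, and it determines $g$ because $2^{k+1}\ne1$ for $k\ge0$. There is no limit to take, no differential or two-variable equation to solve, and no division into cases.

The proof of Musin's theorem, in both directions, consists of Lemma~\ref{dup} and Theorem~\ref{main}. It uses only the definitions and the addition formula for $\coth$. To deduce the statement about all manifolds one also needs the classical rigidity theorem, so for completeness we include its proof in Section~3.

\section{Equivariant genera and algebraic rigidity}

\subsection{The localization formula}
For a compact connected group $G$, a class in the complex cohomology of $BG$ vanishes if it vanishes on every circle subgroup. Hence rigidity need only be tested for $G=S^1$.

Let $X$ be a closed stably complex $S^1$-manifold. Thus $\tau_X=TX\oplus\mathbb R^k$, with the trivial action on $\mathbb R^k$, has an invariant complex structure, which orients $X$. For a power series $P$ and an equivariant complex bundle $E$ with equivariant Chern roots $x_j$, put $P(E)=\prod_jP(x_j)$. In cohomological terms the equivariant genus is
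$$
h^{S^1}(X)=\int_XH(\tau_X)\in R[[t]],
$$
where $t$ is the generator of the cohomology of $BS^1$ (see \cite[Sec.~9.3]{BP}).

Let $Z$ run over the components of the fixed point set. They are stably complex and are oriented accordingly. The normal bundle of $Z$ has equivariant Chern roots $w_jt+y_j$, where the weights $w_j$ are nonzero integers and the $y_j$ are ordinary Chern roots. The localization theorem \cite{AB} states that for every equivariant cohomology class $\alpha$, possibly an infinite sum of homogeneous classes,
\begin{equation}\label{loc}
\int_X\alpha=\sum_Z\int_Z\frac{\alpha|_Z}{\prod_j(w_jt+y_j)}\,.
\end{equation}
Throughout the paper we write $f(t)=H(t)/t$. Taking $\alpha=H(\tau_X)$ we get
\begin{equation}\label{genus}
h^{S^1}(X)=\sum_Z\int_ZH(\tau_Z)\prod_jf(w_jt+y_j).
\end{equation}
Here $f(wt+y)=\sum_kf^{(k)}(wt)\,y^k/k!$, a finite sum since $y$ is nilpotent.

\subsection{Projective spaces}
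Given distinct integers $w_0,\ldots,w_m$, let the circle act on the homogeneous coordinates of $\CP^m$ with these weights. The fixed points are the $m+1$ coordinate points, and the weights at the $i$-th one are $w_j-w_i$, $j\ne i$. So \eqref{genus} becomes
$$
S_H(w_0,\ldots,w_m;t):=\sum_{i=0}^m\prod_{j\ne i}f\bigl((w_j-w_i)t\bigr).
$$

\begin{defn}[\cite{Mus}]
We write $H\in\ar^n$ if $S_H(w_0,\ldots,w_m;t)$ is independent of $t$ whenever $1\le m\le n$ and $w_0,\ldots,w_m$ are distinct integers. We put $\ar^\infty=\bigcap_n\ar^n$.
\end{defn}

\begin{prop}\label{alg}
The characteristic series of a rigid genus lies in $\ar^\infty$.
\end{prop}
\begin{proof}
Each $S_H(w_0,\ldots,w_m;t)$ is the equivariant genus of a circle action.
\end{proof}

\section{Generalized Todd series}

For $a\in\C$ put
$$
g_a(t)=a\coth(at)=\frac1t+\frac{a^2}{3}\,t-\frac{a^4}{45}\,t^3+\ldots,\qquad g_0(t)=\frac1t\,.
$$
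This series is odd, and its coefficients are polynomials in $a^2$ over $\mathbb Q$. The addition formula for $\coth$ reads
\begin{equation}\label{add}
g_a(u+v)\bigl(g_a(u)+g_a(v)\bigr)-g_a(u)g_a(v)=a^2,
\end{equation}
and it holds for $a=0$ as well.

\begin{defn}
A series $H\in R[[t]]$ is a GT (generalized Todd) series if $H(t)=t\,(b+g_a(t))$ for some $b\in R$ and some $a\in\C$ with $a^2\in R$.
\end{defn}

\begin{remark}\rm
In \cite{Mus} the GT series are listed as $t(b+a\coth(at))$ and $t(b+a\cot(at))$ with $a,b\in R$. Since $g_{ia}(t)=a\cot(at)$, this is the same family for $R=\mathbb R$ and $R=\C$. For $R=\mathbb Q$ the list has to be read with $a^2\in\mathbb Q$, which is what the proof in \cite{Mus} produces. For example, $\sqrt2\,t\coth(\sqrt2\,t)$ has rational coefficients and defines a rigid genus.
\end{remark}

The next theorem is used only for the corollaries of Theorem~\ref{main}. Neither it nor its proof is new. We follow Krichever's analytic method \cite{Kr}, and remove the poles by passing to fixed sets of finite subgroups, as is also done by Bott and Taubes \cite{BT}.

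\begin{theorem}[\cite{AH,Kr,BPR}]\label{rigid}
The genus of a GT series is rigid.
\end{theorem}
\begin{proof}
Let $f=b+g_a$ and fix an $S^1$-manifold $X$. The coefficients of $h^{S^1}(X)$ are polynomials in $a$ and $b$, so we may work over $\C$ and assume $a\ne0$. Denote the right side of \eqref{genus} by $\Phi(t)$. Since $\coth'=1-\coth^2$, it is a polynomial in finitely many functions
$$
\coth(awt)=\frac{z^w+1}{z^w-1},\qquad z=e^{2at},\quad w\in\mathbb Z\setminus\{0\}.
$$
Thus $\Phi$ is a rational function of $z$ that is finite at $0$ and $\infty$ and can have poles only at roots of unity.

Let $\zeta=e^{2at_0}$ be a root of unity, and let $Y\subset X$ be the fixed set of $\zeta\in S^1$. Its components are closed stably complex $S^1$-manifolds, and $Y$ contains every $Z$. The normal bundle of $Y$ is the sum of the eigenbundles $N_\lambda$ of $\zeta$ with eigenvalues $\lambda\ne1$. Put
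$$
f_\lambda(t)=b+a\,\frac{\lambda e^{2at}+1}{\lambda e^{2at}-1}\,,\quad\text{so that}\quad f\bigl(w(t_0+t)+y\bigr)=f_{\zeta^w}(wt+y).
$$
Then $f_1=f$, and $f_\lambda\in\C[[t]]$ for $\lambda\ne1$. Over $Z$, the root $w_jt+y_j$ belongs to $\tau_Y$ if $\zeta^{w_j}=1$, and to $N_\lambda$ with $\lambda=\zeta^{w_j}$ otherwise. Applying \eqref{loc} to $Y$, we therefore obtain
$$
\Phi(t_0+t)=\int_YH(\tau_Y)\prod_{\lambda\ne1}f_\lambda(N_\lambda)\in\C[[t]].
$$
So there is no pole at $z=\zeta$. A rational function without poles on the Riemann sphere is constant.
\end{proof}

\section{A short proof of the converse theorem}

In this section we prove the main theorem of \cite{Mus}, with a weaker hypothesis, and derive its consequences.

\begin{lemma}\label{dup}
Let $a\in\C$. The only series $g\in1/t+\C[[t]]$ satisfying
$$
2g(t)g(2t)-g(t)^2=a^2
$$
is $g=g_a$.
\end{lemma}
\begin{proof}
Write the equation as $2g(2t)-g(t)=a^2/g(t)$. By \eqref{add} with $u=v=t$, it holds for $g_a$. If it holds for $g$, then $\delta=g-g_a\in\C[[t]]$ satisfies
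$$
2\delta(2t)-\delta(t)=-\frac{a^2\,\delta(t)}{g(t)\,g_a(t)}\,.
$$
Suppose that $\delta$ has lowest term $ct^k$, $c\ne0$. Then the left side has lowest term $(2^{k+1}-1)\,ct^k$, while the right side is divisible by $t^{k+2}$. Hence $\delta=0$.
\end{proof}

\begin{theorem}\label{main}
For $H=1+r_1t+\ldots\in R[[t]]$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $H$ is a GT series;
\item[\rm(ii)] $H\in\ar^2$;
\item[\rm(iii)] the two series $S_H(0,1;t)$ and $S_H(0,1,2;t)$ are constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $f=b+g$ with $b=r_1$, so that $g$ has no constant term. Put $u=(w_1-w_0)t$ and $v=(w_2-w_1)t$. The series
$$
S_H(w_0,w_1;t)=2b+g(u)+g(-u)
$$
is constant if and only if $g$ is odd. For odd $g$ we have
\begin{align}
S_H(w_0,w_1,w_2;t)&=f(u)f(u+v)+f(-u)f(v)+f(-u-v)f(-v)\notag\\
&=3b^2+g(u+v)\bigl(g(u)+g(v)\bigr)-g(u)g(v),\label{plane}
\end{align}
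because the terms linear in $b$ cancel in pairs.

If (i) holds, then $g=g_a$ is odd, and \eqref{plane} equals $3b^2+a^2$ by \eqref{add}. This gives (ii), which contains (iii).

If (iii) holds, then $g$ is odd, and \eqref{plane} with $u=v=t$ shows that $2g(t)g(2t)-g(t)^2$ is a constant in $R$. Write this constant as $a^2$ with $a\in\C$. By Lemma~\ref{dup} we have $g=g_a$, which is (i).
\end{proof}

\begin{remark}\rm
Neither condition in (iii) can be dropped. The series $1+t^4$ satisfies the first but is not GT. For $H=te^{t/3}/(e^t-1)$, a degenerate elliptic genus of level $3$ (compare \cite{BN,Bun}), we have, with $z=e^t$,
$$
S_H(0,1,2;t)=\frac{z+z^2}{(z-1)(z^2-1)}-\frac{z}{(z-1)^2}=0,
$$
whereas $S_H(0,1;t)=(e^{t/3}-e^{2t/3})/(e^t-1)$ is not constant.
\end{remark}

Proposition~\ref{alg}, Theorem~\ref{main}, and Theorem~\ref{rigid} give the implications
$$
h\text{ is rigid}\ \Rightarrow\ H\in\ar^\infty\ \Rightarrow\ H\in\ar^2\ \Rightarrow\ H\text{ is GT}\ \Rightarrow\ h\text{ is rigid}.
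$$
We thus recover both corollaries of \cite{Mus}.

\begin{cor}
The rigid genera $h:U_*\otimes R\to R$ are exactly the genera of GT series.
\end{cor}

\begin{cor}
We have $\ar^n=\ar^\infty$ for every $n\ge2$.
\end{cor}

The oriented version \cite[Theorem 4.2]{Mus} follows as well. Genera of oriented manifolds correspond to even series $H$.

\begin{cor}
A genus $h:\Omega^{\mathrm{SO}}_*\otimes R\to R$ is rigid exactly when $H(t)=at\coth(at)$ with $a^2\in R$.
\end{cor}
\begin{proof}
If $h$ is rigid, then (iii) holds. So $H$ is a GT series, and $b=0$ because $H$ is even. Conversely, Atiyah and Hirzebruch \cite{AH} proved that the $L$-genus, with series $t\coth t$, is rigid on oriented manifolds. Replacing this series by $at\coth(at)$ multiplies each coefficient of the equivariant genus by a nonnegative power of $a$, and so preserves rigidity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
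M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, {\it Topology} {\bf 23} (1984), 1--28.

\bibitem{AH}
M. F. Atiyah and F. Hirzebruch, Spin-manifolds and group actions, in Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem{BT}
R. Bott and C. Taubes, On the rigidity theorems of Witten, {\it J. Amer. Math. Soc.} {\bf 2} (1989), 137--186.

\bibitem{BB}
V. M. Buchstaber and E. Yu. Bunkova, Manifolds of solutions for Hirzebruch functional equations, {\it Proc. Steklov Inst. Math.} {\bf 290} (2015).

\bibitem{BN}
V. M. Buchstaber and E. Yu. Netay, $\C P(2)$-multiplicative Hirzebruch genera and elliptic cohomology, {\it Russian Math. Surveys} {\bf 69} (2014), 757--759; proofs in: Classification of $\C P^2$-multiplicative Hirzebruch genera, arXiv:1501.06220.

\bibitem{BP}
V. M. Buchstaber and T. E. Panov, Toric Topology, Math. Surveys and Monographs {\bf 204}, Amer. Math. Soc., 2015; arXiv:1210.2368.

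\bibitem{BPR}
V. M. Buchstaber, T. E. Panov, and N. Ray, Toric genera, {\it Int. Math. Res. Not.} (2010), no.~16, 3207--3262; arXiv:0908.3298.

\bibitem{Bun}
E. Yu. Bunkova, Hirzebruch functional equation: classification of solutions, {\it Proc. Steklov Inst. Math.} {\bf 302} (2018); arXiv:1803.01398.

\bibitem{Hir}
F. Hirzebruch, Topological Methods in Algebraic Geometry, 3rd edition, Springer, 1966.

\bibitem{HBJ}
F. Hirzebruch, T. Berger, and R. Jung, Manifolds and Modular Forms, Vieweg, 1992.

\bibitem{Kr}
I. M. Krichever, Formal groups and the Atiyah--Hirzebruch formula, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 38} (1974), 1289--1304.

\bibitem{Mus}
O. R. Musin, On rigid Hirzebruch genera, {\it Moscow Math. J.} {\bf 11} (2011), 139--147; arXiv:0809.3063.

\end{thebibliography}
\end{document}
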